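# Vector fields, derivations and Brylinski's conjecture on differentiable stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a manifold, vector fields are the derivations of the function algebra, and differential forms are its Hochschild homology. We study both statements for differentiable stacks, using the convolution algebra as the function algebra. When the isotropy is compact and generically trivial, we prove that the outer derivations are exactly the vector fields and 1-cocycle classes of the stack, provided one singularity, $[\mathbb H/Sp(1)]$, does not occur. For proper stacks these hypotheses are also necessary. We then settle Brylinski's 1987 conjecture on the Hochschild homology of crossed products: it holds for all actions of a compact Lie group if and only if the identity component of the group is abelian.

## 1. Results

Manifolds and Lie groupoids are Hausdorff and second countable. Functions are real valued.

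### Vector fields and derivations

Let $G\rightrightarrows M$ be a Lie groupoid with Lie algebroid $A$. Herrera-Carmona, Ortiz and Waldron [HOW] study the complexes of multiplicative vector fields and multiplicative functions,
$$\partial:\Gamma(A)\to\mathfrak X_m(G),\quad \partial\alpha=\alpha^r-\alpha^l,\qquad\quad \delta:C^\infty(M)\to C^\infty_m(G),\quad \delta f=t^*f-s^*f .$$
Denote the cokernels by $\mathrm{Vect}(G)$ and $H^1(G)$. They show that $\mathrm{Vect}(G)$ is a Morita invariant Lie–Rinehart algebra over $C^\infty(M)^G$ which acts on $H^1(G)$. They ask whether vector fields on a stack are the derivations of its functions. For $C^\infty(M)^G$ they find that this fails, already for $[\mathbb R/\mathbb Z_2]$ and for the Kronecker foliation.

We use instead the convolution algebra $\mathcal A=C_c^\infty(G)$ of a smooth left Haar system $\lambda$. Let $\mathrm{Out}(\mathcal A)$ be its continuous derivations modulo commutators with multipliers.

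Kosmeijer and Posthuma [KP] showed that a multiplicative vector field $X$ gives a derivation $D_X=X+\operatorname{div}X$, where $\mathcal L_X\lambda=(\operatorname{div}X)\lambda$. Pointwise multiplication by a multiplicative function $c$ is also a derivation. This gives a morphism of Lie algebras
$$\Theta:\mathrm{Vect}(G)\ltimes H^1(G)\to \mathrm{Out}(\mathcal A),\qquad (X,c)\mapsto D_X+c .$$
For proper étale groupoids, the Hochschild cohomology of $\mathcal A$ was computed by Neumaier, Pflaum, Posthuma and Tang [NPPT]. I know of no general description of the derivations when the orbit dimension varies.

Let $M^\circ$ be the set of points with trivial isotropy, and let $N_x$ be the normal space to the orbit at $x$. Call $x$ **quaternionic** if the identity component of its isotropy group $G_x$ is $Sp(1)$ and acts on $N_x$ as $\mathbb H\oplus(\text{trivial})$. This is the representation behind the exceptional "$S^3$ strata" in Schwarz's work [Sch].

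**Theorem A.** *Suppose that all isotropy groups of $G$ are compact, that $M^\circ$ is dense, and that no point is quaternionic. Then $\Theta$ is an isomorphism of Lie–Rinehart algebras over $C^\infty(M)^G$.*

Properness is not assumed. The theorem covers both examples above, all effective orbifolds, all effective torus actions on connected manifolds, and all generically free $SO(3)$-actions.

For proper groupoids $H^1(G)=0$ [Cr], and the result is sharp. (An open orbit of a proper groupoid is just a component $BK$ of the stack.)

**Theorem B.** *Let $G$ be proper, with no open orbits. Then $\Theta:\mathrm{Vect}(G)\to\mathrm{Out}(\mathcal A)$ is an isomorphism if and only if $M^\circ$ is dense and no point is quaternionic.*

### Differential forms and Hochschild homology

Let a compact Lie group $K$ act on $M$, and put $\Lambda=\{(g,x):gx=x\}$. Let $\Omega^n$ be the space of smooth families $(\omega_g)_{g\in K}$ of $n$-forms on $M$.

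A *relative form* is a family $\operatorname{res}\omega=(\omega_g|_{M^g})_g$ with $\omega\in\Omega^n$. It is *horizontal* if each $\omega_g|_{M^g}$ is killed by contraction with the Lie algebra $\mathfrak k^g$ of the centralizer of $g$. It is *basic* if it is horizontal and $K$-invariant. There is a Hochschild–Kostant–Rosenberg map, recalled in §6:
$$\Phi:HH_n(C^\infty(M)\rtimes K)\to\{\text{basic relative }n\text{-forms}\}.$$

Brylinski [Br1, Br2] asserted that $\Phi$ is an isomorphism. Pflaum, Posthuma and Tang [PPT2] observed that a major part of the proof is missing and stated this as Brylinski's conjecture. They proved it for $K=S^1$. The case of finite groups is classical.

In [PPT1, PPT2], relative forms are defined as $\Omega/(J\Omega+d_MJ\wedge\Omega)$, where $J$ is the vanishing ideal of $\Lambda$. The next theorem holds for both definitions.

**Theorem C.**

1. *If every isotropy group has abelian identity component, then the two definitions of relative forms agree, and $\Phi$ is an isomorphism in all degrees.*
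2. *For $SO(3)$ acting on triples of traceless symmetric $3\times3$ matrices, $\Phi$ is not injective in degree $0$ and not surjective in degree $2$.*
3. *Brylinski's conjecture holds for all $K$-manifolds if and only if the identity component of $K$ is abelian. Otherwise it fails on a compact $K$-manifold.*

## 2. Preliminaries

We use two standard theorems.

**Division theorem** (Łojasiewicz, Malgrange; [Ma, Ch. VI], [To, Ch. VI]). Let $e_1,\dots,e_r$ be real analytic vector-valued functions on an open set $W\subset\mathbb R^n$. A smooth function lies in $\sum C^\infty(W)e_i$ if and only if, at every point, its Taylor series lies in the span of the $e_i$ over formal power series.

**Linearization theorem** (Weinstein, Zung; see [CS]). If $G$ is proper, each $x$ has a neighbourhood $U$ with $G|_U\cong(G_x\ltimes N_x)\times\mathrm{Pair}(\mathbb R^m)$, where $x$ corresponds to the origin.

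**Lemma 2.1.** *Let $G$ be any Lie groupoid for which $K=G_x$ is compact. Then $K$ lies in an open subgroupoid $G'\cong(K\ltimes N_x)\times\mathrm{Pair}(\mathbb R^m)$.*

*Proof.* Let $W$ be a relatively compact open neighbourhood of $K$. By compactness, a small enough neighbourhood $U$ of $x$ has three properties: $G|_U$ misses $\partial W$; the units of $U$ lie in $W$; and $gh^{-1}\in W$ whenever $g,h\in G|_U\cap\overline W$ have the same source. So $G|_U\cap W=G|_U\cap\overline W$ is an open subgroupoid and is proper. Linearize it. ∎

### Multipliers

The product of $\mathcal A$ is
$$(a*b)(g)=\int a(h)b(h^{-1}g)\,d\lambda^{t(g)}(h)=\int a(gh)b(h^{-1})\,d\lambda^{s(g)}(h).$$
Juxtaposition will mean pointwise multiplication. Pullback by inversion is an anti-automorphism of $\mathcal A$. The product is nondegenerate: if $a\in C^\infty(G)$ and $(a*b)|_M=0$ for all $b\in\mathcal A$, then $a=0$.

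A *left multiplier* is a continuous operator $L$ on $\mathcal A$ with $L(a*b)=La*b$. A *right multiplier* satisfies $R(a*b)=a*Rb$. A *multiplier* is a pair $(L,R)$ of these with $a*Lb=Ra*b$. Its inner derivation is $L-R$.

By nondegeneracy, $L$ determines $R$. For the same reason, every left multiplier commutes with the right half of every multiplier, and symmetrically. If $D$ is a continuous derivation and $L$ a left multiplier, then $[D,L]$ is a left multiplier.

The pair $(t^*f,s^*f)$ is a multiplier. By integration by parts, so is $(\alpha^r,\alpha^l+\operatorname{div}\alpha^l)$. Since $\operatorname{div}\alpha^r=0$, their inner derivations are $\delta f$ and $D_{\partial\alpha}$. Thus $\Theta$ is well defined.

### Kernels

A *kernel* is a continuous linear map $u:\mathcal A\to C^\infty(M)$ with $u(s^*f\,a)=f\,u(a)$; compare [LMV]. The value $u(a)(x)$ depends only on $a|_{s^{-1}(x)}$, so it defines a distribution $u_x$ on $s^{-1}(x)$. Put
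$$(L_ua)(g)=u_{t(g)}\big(k\mapsto a(kg)\big).$$
This is a continuous map $\mathcal A\to C^\infty(G)$, as one sees by extending $a(kg)$ from composable pairs to $G\times G$. It commutes with right convolution, and $(L_ua)|_M=u(a)$. By nondegeneracy these two properties characterize it.

A left multiplier $L$ has the kernel $\kappa_L(a)=(La)|_M$, and
$$L=L_{\kappa_L},\qquad \kappa_{[L,t^*f]}(a)=\kappa_L(\delta f\,a).\tag{2.1}$$

Let $\mathfrak n\subset\mathcal A$ be the functions vanishing on $M$, and $\mathfrak n^2$ those vanishing to second order on $M$. Fix an embedding $(f_1,\dots,f_n):M\to\mathbb R^n$. For $x\in M^\circ$ the map $t:s^{-1}(x)\to M$ is an injective immersion. Hence
$$\text{the }\delta f_i\text{ generate the ideal of the point }1_x\text{ in }C^\infty(s^{-1}(x)).\tag{2.2}$$

**Lemma 2.2.** *Let $M^\circ$ be dense, and let $L$ be a left multiplier such that every $[L,t^*f]$ is multiplication by a function. Then $\kappa_L(\mathfrak n^2)=0$, and $L=\alpha^r+t^*f$ for some $\alpha$ and $f$.*

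*Proof.* By (2.1), $\kappa_L$ kills $\delta f_i\cdot\mathfrak n$. By (2.2), $\kappa_L(\mathfrak n^2)$ vanishes on $M^\circ$, hence on $M$. So $\kappa_L$ depends only on the 1-jet of $a$ along the source fibres at the units. That is, $\kappa_L(a)=da(\alpha)+f\,a|_M$. ∎

## 3. Two lemmas on orthogonal representations

To prove Theorem A we will construct a multiplier over $M^\circ$ and extend it across the singular points. This section supplies the extension.

**Lemma 3.1.** *Let $V$ be a real vector space and $F$ a smooth function on $(V\setminus0)\times\mathbb R^l$. Let $\mathcal Q$ be a nonempty set of nonzero homogeneous polynomials on $V$ such that $qF$ extends smoothly to $V\times\mathbb R^l$ for each $q\in\mathcal Q$. Suppose that*

$(*)$ *every irreducible real polynomial dividing all $q\in\mathcal Q$ has a zero in $V\setminus0$.*

*Then $F$ extends smoothly.*

*Proof.* Fix $q\in\mathcal Q$ and $y_0\in\mathbb R^l$. By the division theorem, it suffices to show that $q$ divides the Taylor series of $qF$ at $(0,y_0)$. So let $T$ be a homogeneous Taylor term at $v=0$ of $\phi(v)=\partial_y^\beta(qF)(v,y_0)$. We show that $T/q$ is a polynomial.

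Fix $v_0\neq0$. For $\tau\ne0$, every finite jet at $v_0$ of $v\mapsto\phi(\tau v)$ is a multiple of the jet of $q$. Differentiating in $\tau$ at $\tau=0$ gives the same property for $T$. By Krull's intersection theorem, $T/q$ is regular at $v_0$. So its denominator in lowest terms has no zero in $V\setminus 0$.

For $q'\in\mathcal Q$, the identity $q'(qF)=q(q'F)$ shows that $q'T/q$ is a polynomial. The denominator therefore divides every $q'$, and it is constant by $(*)$. ∎

Let $K\subset O(V)$ be a closed subgroup. Let $I\subset C^\infty(K\times V)$ be the ideal generated by the components of $kv-v$. Call a nonzero homogeneous polynomial $q$ a *denominator* if all entries of the matrix $q(v)(k-1)$ lie in $I$.

**Lemma 3.2.** *Suppose that $\dim V\ge2$, that $V^K=0$, that $K$ has a free orbit, and that $(K,V)\not\cong(Sp(1),\mathbb H)$. Then the set of denominators is nonempty and satisfies $(*)$.*

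*Proof.* Let $\Sigma=\bigcup_{k\ne1}V^k$, which is a cone. Let $\mathcal B$ be the set of nonzero homogeneous invariant polynomials vanishing on $\Sigma$. A *covariant* is a polynomial map $\Xi:V_{\mathbb C}\to\operatorname{End}V_{\mathbb C}$ with $\Xi(kv)=k\,\Xi(v)$. It satisfies
$$(k-1)\Xi(v)=\Xi(kv)-\Xi(v).$$
So $\det\Xi$ vanishes on $\Sigma$. Multiplying by the adjugate of $\Xi(v)$ shows that $\det\Xi(v)\,(k-1)$ has entries in $I\otimes\mathbb C$.

*Step 1: $\mathcal B$ is nonempty.* On a free orbit $Kv$, approximate the map $kv\mapsto k$ by a real polynomial map, and average it. This gives a real covariant with $\det\Xi(v)\neq0$. The nonzero homogeneous components of $(\det\Xi)^2$ lie in $\mathcal B$.

*Step 2: every $\varphi\in\mathcal B$ has a power that is a denominator.* Let $Z\subset V_{\mathbb C}$ be the common zero set of the $\det\Xi$. It is invariant under the reductive group $K_{\mathbb C}$. By the Nullstellensatz it suffices to show that $\varphi$ vanishes on $Z$. Every orbit closure contains a closed orbit, so it suffices to treat a point $w\in Z$ with closed orbit.

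Suppose the stabilizer of $w$ is trivial. Then the regular map $kw\mapsto k$ extends to $V_{\mathbb C}$. Averaging over $K$ gives a covariant with $\Xi(w)=1$, contrary to $w\in Z$.

So the stabilizer is nontrivial. It is reductive by Matsushima's theorem, so it contains a nontrivial element of finite order. Such an element is conjugate to some $k\in K$. The orbit of $w$ therefore meets $(V^k)_{\mathbb C}$, on which $\varphi$ vanishes.

*Step 3: the case $\Sigma\ne\{0\}$.* Take $\varphi\in\mathcal B$ of least degree. Write $\varphi=\varphi_1\varphi_2$, where $\varphi_1$ collects the irreducible factors with no zero in $V\setminus0$. The group $K$ preserves $\varphi_1$ up to sign. Since $\varphi_1$ has constant sign on the connected set $V\setminus0$, it is invariant. Thus $\varphi_2\in\mathcal B$, and $\varphi_1$ is constant by minimality. A single power of $\varphi$ then witnesses $(*)$.

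*Step 4: the case $\Sigma=\{0\}$.* Suppose first that $K$ is not transitive on the unit sphere. Take a homogeneous invariant of least degree that is nonconstant on the sphere. It is coprime to the irreducible polynomial $|v|^2$, and both lie in $\mathcal B$. So there are two coprime denominators.

Otherwise $K$ acts simply transitively on a sphere, so $(K,V)$ is $(U(1),\mathbb C)$ or the excluded $(Sp(1),\mathbb H)$. For $U(1)$, both $(k-1)z$ and $(k-1)\bar z=-k(\bar k-1)\bar z$ lie in $I\otimes\mathbb C$. So $\operatorname{Re}z$ and $\operatorname{Im}z$ are coprime denominators. ∎

## 4. Proof of Theorem A

Assume the hypotheses of Theorem A, and let $D$ be a continuous derivation of $\mathcal A$.

**Proposition 4.1.** *There are a left multiplier $L$ and a vector field $Z$ on $M$ such that $[D-L,t^*f]=t^*(Zf)$ for all $f\in C^\infty(M)$.*

*Proof.* Let $p_f$ be the kernel of the left multiplier $P_f=[D,t^*f]$. We have $[P_f,t^*f']=[P_{f'},t^*f]$, so (2.1) gives
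$$p_f(\delta f'\,a)=p_{f'}(\delta f\,a).\tag{4.1}$$

**Step 1: construction over $M^\circ$.** Let $x\in M^\circ$ and $a\in\mathfrak n^2$. By (2.2) we can write $a=\sum\delta\phi_i\,a_i$ on $s^{-1}(x)$, with $\phi_i\in C^\infty(M)$ and compactly supported $a_i$ vanishing at $1_x$. Put
$$u(a)(x)=\sum_i p_{\phi_i,x}(a_i).$$

To see that this is well defined, suppose that $\sum\delta\phi_i\,a_i=0$. By a partition of unity we may assume that the $a_i$ are supported in one small open set. If some $\delta f$ has no zero there, then (4.1) gives $p_{\phi_i,x}(a_i)=p_{f,x}(\delta\phi_i\,a_i/\delta f)$, and these terms sum to zero.

The remaining case is a ball about $1_x$ on which some of the $\delta f_j$ are coordinates. Write $a_i=\sum_j\delta f_j\,a_{ij}$ and put $b_j=\sum_i\delta\phi_i\,a_{ij}$. Then $\sum\delta f_j\,b_j=0$. By exactness of the Koszul complex, $b_j=\sum_k\delta f_k\,b_{jk}$ with compactly supported $b_{jk}=-b_{kj}$. Applying (4.1) twice,
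$$\sum_i p_{\phi_i,x}(a_i)=\sum_jp_{f_j,x}(b_j)=\sum_{j,k}p_{f_j,x}(\delta f_k\,b_{jk})=0 .$$

We thus have a function $u(a)$ on $M^\circ$. It satisfies $u(s^*f\,a)=f\,u(a)$ and
$$u(\delta f\,a)=p_f(a)\qquad(a\in\mathfrak n).\tag{4.2}$$

**Step 2: $u(a)$ extends smoothly to $M$.** Since $M^\circ$ is dense, local extensions are unique and patch together. We prove the following statement, whose case $H=G$ is what we need.

> If $H\subset G$ is an open subgroupoid containing $\operatorname{supp}a$, and $x$ is an object of $H$, then $u(a)$ is smooth near $x$.

The group $K=H_x$ is open in $G_x$, hence compact. We induct on its dimension, and then on its number of components.

Suppose first that $\operatorname{supp}a$ misses $K$. After multiplying $a$ by $s^*$ of a cutoff function near $x$, we have $\sum(\delta f_i)^2>0$ on its support. Then $a\in\sum\delta f_i\cdot\mathfrak n$, and (4.2) applies. So we may assume that $a$ is supported in a subgroupoid $G'\subset H$ as in Lemma 2.1.

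Write $N_x=V\oplus N_x^K$. The base of $G'$ is then $U=V\times\mathbb R^l$, with coordinates $(v,y)$. Since $M^\circ$ meets $U$, the group $K$ has a free orbit in $V$, and in particular $K\subset O(V)$. The ideal of the units in $G'$ is therefore generated by the entries of $k-1$ and the $\delta y_i$.

For a denominator $q$, it follows that $(s^*q)\,a$ is a sum of terms $\delta f\,a'$ with $a'\in\mathfrak n$. By (4.2), $q\,u(a)$ is smooth on $U$. There are now three cases.

*Case $V=0$.* Here $K$ is trivial and we take $q=1$.

*Case $\dim V\ge2$.* Points with $v\ne0$ have smaller isotropy in $G'$, so $u(a)$ is smooth there by induction. Since $x$ is not quaternionic, Lemmas 3.2 and 3.1 show that $u(a)$ is smooth on $U$.

*Case $\dim V=1$.* Here $K=\{\pm1\}$, and we split $a=a_++a_-$ accordingly. The function $a_+$ lies in $\sum\delta y_i\cdot\mathfrak n$, so $u(a_+)$ is smooth. Choose $f\in C_c^\infty(U)$ odd in $v$ and equal to $v$ on $s(\operatorname{supp}a)\cup t(\operatorname{supp}a)$. By (4.2),
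$$-2v\,u(a_-)=p_f(a_-).$$
It suffices to show that the right side vanishes at each point $z$ of the hyperplane $v=0$.

For $w\in U$ let $\sigma_w\in G'$ be the arrow given by $-1\in K$ from $w$ to its mirror image. For $\chi\in C_c^\infty(U)$ define a left multiplier by
$$(Sb)(g)=\chi(t(g))\,b(\sigma_{t(g)}g).$$
It anticommutes with $t^*f$. Taking the commutator of this relation with $D$ gives
$$SP_f+P_fS=-[D,S]\,t^*f-t^*f\,[D,S].$$
Apply this to a function $b$ supported in $G'$, with $\chi=1$ on $\{z\}\cup t(\operatorname{supp}b)$, and evaluate at $1_z$.

The right side is zero, because $f(z)=0$ and $t^*f\,b$ vanishes on $s^{-1}(z)$. For $k\in G'\cap s^{-1}(z)$ we have $\sigma_{t(k)}k=k\sigma_z$. So by (2.1) both terms on the left equal $p_{f,z}(k\mapsto b(k\sigma_z))$. Hence $p_{f,z}$ vanishes on all test functions on $G'\cap s^{-1}(z)$. This completes the induction.

**Step 3: the multiplier.** For $x\in M^\circ$, the decomposition in Step 1 can be chosen continuously and linearly in $a$, by Taylor's formula. The closed graph theorem then shows that $u:\mathfrak n^2\to C^\infty(M)$ is continuous on the functions supported in any fixed compact set.

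Choose a tubular neighbourhood of $M$ compatible with $s$, and a cutoff function equal to $1$ near $M$ on whose support $s$ is proper. Subtracting the cut-off fibrewise 1-jet at the units gives a continuous projection $\mathcal A\to\mathfrak n^2$ commuting with all $s^*f$. Composing with it extends $u$ to a kernel.

By (4.2), the kernel $a\mapsto p_f(a)-u(\delta f\,a)$ vanishes on $\mathfrak n$. It therefore equals $(Zf)\,a|_M$ for some smooth function $Zf$. Equivalently,
$$P_f=[L_u,t^*f]+t^*(Zf).\tag{4.3}$$
The Leibniz rule for commutators shows that $Z$ is a vector field.

It remains to show that $L_u$ preserves compact supports. Let $C\subset G$ be compact. By continuity there is a compact $C'\supset C$ such that each of $P_{f_1},\dots,P_{f_n}$ maps functions supported in $C$ to functions supported in $C'$.

Let $a$ be supported in $C$, and let $g\notin C'$ with $x=t(g)\in M^\circ$. On $s^{-1}(s(g))$ the only common zero of the functions $t^*f_i-f_i(x)$ is $g$. So on that fibre $a=\sum(t^*f_i-f_i(x))a_i$, with $a_i$ supported in $C$. By (4.3),
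$$(L_ua)(g)=\sum_i([L_u,t^*f_i]a_i)(g)=0 .$$
By density, $L_ua$ is supported in $C'$. So $L=L_u$ is a left multiplier. ∎

### Surjectivity of $\Theta$

Apply Proposition 4.1 also to the conjugate of $D$ by inversion. We obtain a right multiplier $R$ and a vector field $Z'$ such that $Q=D-L+R$ satisfies
$$[Q,t^*f]=t^*(Zf),\qquad [Q,s^*f]=s^*(Z'f).\tag{4.4}$$

Let $s(g)\in M^\circ$. Then $(t,s)$ is an immersion at $g$, and $g$ is the only point of its fibre. So any $a\in\mathcal A$ vanishing to second order at $g$ is a sum of terms $EE'a'$, where $E$ and $E'$ are pulled back by $s$ or $t$ and vanish at $g$. By (4.4), $(Qa)(g)=0$.

Consequently $([[Q,E],E']a)(g)=0$ for all $E,E'\in C^\infty(G)$ and all $a\in\mathcal A$. Such points $g$ are dense, so $[[Q,E],E']=0$. Thus $Q$ is a first-order differential operator. By (4.4), its vector field part $Y$ is $t$-related to $Z$ and $s$-related to $Z'$.

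Now $\alpha=Y|_M-Z'$ is a section of $A$ with anchor $Z-Z'$. So $X=Y-\alpha^r$ is both $s$- and $t$-related to $Z'$. For composable $g,h$, the vectors $dm(X_g,X_h)$ and $X_{gh}$ have the same image under $d(t,s)$. They therefore agree over $M^\circ$, and by density everywhere. So $X$ is multiplicative.

After absorbing $\alpha^r$ and a function $t^*f$ into $L$, we have
$$D-D_X=L-R+c,\qquad c\in C^\infty(G),\quad c|_M=0 .$$
Put $\gamma(h,k)=c(hk)-c(h)-c(k)$. The Leibniz rule for $D-D_X$ says that
$$(a*Lb-Ra*b)(g)=\int\gamma(h,h^{-1}g)\,a(h)\,b(h^{-1}g)\,d\lambda^{t(g)}(h).$$
As an operator on $b$, the left side commutes with right convolution. Testing this on three nonnegative bump functions gives $\gamma(h,kk')=\gamma(h,k)$. Taking $k$ to be a unit gives $\gamma=0$.

Hence $c$ is multiplicative, $(L,R)$ is a multiplier, and the class of $D$ is $\Theta(X,c)$.

### Injectivity of $\Theta$

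Suppose that $D_X+c=L-R$ for a multiplier $(L,R)$. Then $[L,t^*f]=t^*(X_Mf)$, where $X_M$ is the base vector field of $X$. Lemma 2.2 gives $L=\alpha^r+t^*f$. Since $L$ determines $R$, we get $D_X+c=D_{\partial\alpha}+\delta f$. So $X=\partial\alpha$ and $c=\delta f$.

The case $X=0$, $c=0$ shows that the central multipliers are exactly $C^\infty(M)^G$, because the anchor is injective over $M^\circ$. Finally, $\Theta$ is linear over this algebra, and $[D_X+c,t^*f]=t^*(X_Mf)$. So $\Theta$ preserves the Lie–Rinehart structure. This proves Theorem A. ∎

## 5. Proof of Theorem B

Sufficiency is Theorem A. For necessity we construct derivations outside the image of $\Theta$.

Let $U$ be the saturation of a linearizing neighbourhood of a point $x$, and put $K=G_x$. Then $G|_U$ is Morita equivalent to $K\ltimes N_x$. By [HOW, §7], the two groupoids have isomorphic Lie–Rinehart algebras $\mathrm{Vect}$. An invariant cutoff function with compact support in $N_x$ extends by zero to $M$, since $M/G$ is Hausdorff. We use such functions to extend multiplicative vector fields and sections of $A$ from $U$ to $M$.

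**Case 1: $M^\circ$ is not dense.** Choose $x\notin\overline{M^\circ}$ whose isotropy group has least dimension, and among those the fewest components. Then $K\ne1$ acts trivially on $N_x\ne0$, and the isotropy groups form a smooth bundle over $U$. Over $U$ define
$$(ea)(g)=\int_{G_{t(g)}}a(kg)\,dk=\int_{G_{s(g)}}a(gk)\,dk .$$
Then $e(a*b)=ea*b=a*eb$.

Choose a multiplicative vector field $X$ supported over $U$ and an invariant function $f$ with $X_Mf\ne0$. Then $E=eD_X$ is a derivation, and $[E,t^*f]=t^*(X_Mf)\,e$. This operator does not preserve supports.

On the other hand, $t^*f=s^*f$ commutes with both halves of every multiplier. So for a derivation in the image of $\Theta$, the commutator with $t^*f$ is multiplication by a function. Hence $E$ is not in the image.

**Case 2: $M^\circ$ is dense and $x$ is quaternionic.** Write $N_x=\mathbb H\oplus\mathbb R^l$. After moving to a generic point of $\mathbb R^l$, we may assume that $K$ acts trivially on $\mathbb R^l$. Then $K$ has a free orbit in $\mathbb H$. Since $Sp(1)$ is transitive on spheres, $K=Sp(1)$.

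Put $r=|v|^2$ for $v\in\mathbb H$. The invariant vector field $v\mapsto vi$ defines a multiplicative vector field $X_0$ on $K\ltimes N_x$, and
$$rX_0=\partial(vi\bar v).$$
But $X_0$ is not of the form $\partial\beta$ near the origin, because $\beta$ would have to equal $viv^{-1}$, which is discontinuous.

Transporting to $G$ and cutting off, we obtain $X\in\mathfrak X_m(G)$ and $\alpha\in\Gamma(A)$, supported over $U$, with
$$rX=\partial\alpha,\qquad X\notin\partial\Gamma(A).$$
Here $r$ is extended from a neighbourhood of the supports to an invariant function on $M$ with nowhere dense zero set.

Let $(L,R)$ be the multiplier of $\alpha$, so that $L-R=rD_X$. Define
$$E=(L+R)D_X .$$
Since $L$, $R$ and $r$ commute, $rE=L^2-R^2$ is an inner derivation. Since $r$ is central and not a zero divisor, $E$ is a derivation.

Suppose that $E=D_{X'}+c+L'-R'$ for a multiplier $(L',R')$. Then Lemma 2.2 applies to $L^2-rL'$. For $\phi\in\mathfrak n$ it gives
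$$2\,(d\phi(\alpha))^2=\kappa_{L^2}(\phi^2)=r\,\kappa_{L'}(\phi^2).$$
So $r$ divides the square of each local component of $\alpha$.

At a zero of $r$ in $\operatorname{supp}\alpha$, the function $r$ is a sum of squares of four coordinates. It is therefore prime in the ring of formal power series. By the division theorem, $\alpha=r\beta$ with $\beta$ smooth. Then $X=\partial\beta$, a contradiction. ∎

## 6. Proof of Theorem C(1)

Let $C_n=C^\infty(K\times M^{n+1})$, with differential
$$(\mathsf bF)(g,x_0,\dots,x_{n-1})=\sum_{i=0}^{n-1}(-1)^iF(g,x_0,\dots,x_i,x_i,\dots,x_{n-1})+(-1)^nF(g,x_0,\dots,x_{n-1},gx_0).$$
The group $K$ acts by conjugation on $g$ and diagonally on the $x_i$. We use the standard identification ([Br1], [BG], [PPT2])
$$HH_n(C^\infty(M)\rtimes K)=H_n(C_\bullet^K,\mathsf b).$$
The map $\Phi$ is induced by
$$\phi\otimes f_0\otimes\dots\otimes f_n\mapsto\tfrac1{n!}\operatorname{res}(\phi\, f_0\,df_1\wedge\dots\wedge df_n).$$

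We prove that $\Phi$ maps $H_n(C_\bullet)$ isomorphically onto the horizontal relative forms. Averaging over $K$ then gives the theorem. Both $\mathsf b$ and $\Phi$ are linear over smooth functions of $(g,x_0)$. By partitions of unity, the question is therefore local on $K\times M$.

### Reduction to a Koszul complex

This step follows Connes [Co] and holds for every action. Let $U,U'\subset M$ be open and put $\mathcal R=C^\infty(U\times U')$. The bar complex $B_n=C^\infty(U\times M^n\times U')$ is a topologically free $\mathcal R$-resolution of $C^\infty(U\cap U')$. A continuous contraction is
$$F\mapsto\theta(x,x_1)F(x_1,\dots,x_{n+1},x'),$$
where $\theta\in C^\infty(U\times M)$ is supported in $U\times U$ and equals $1$ on the diagonal.

If $U\cap U'=\emptyset$, the comparison theorem for resolutions shows that $B_\bullet$ is $\mathcal R$-linearly contractible. If $U=U'$ is a convex chart in $\mathbb R^d$, it shows that $B_\bullet$ is $\mathcal R$-linearly homotopy equivalent to the Koszul resolution $(\mathcal R\otimes\bigwedge(\mathbb R^d)^*,\iota_{x-x'})$. An explicit equivalence (compare [BGHHW]) is the $\mathcal R$-linear chain map
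$$f_1\otimes\dots\otimes f_n\mapsto\int_{0\le \tau_1\le\dots\le \tau_n\le1}df_1(x_{\tau_1})\wedge\dots\wedge df_n(x_{\tau_n})\,d\tau,\qquad x_\tau=x+\tau(x'-x).$$

Pull these maps and homotopies back along $(g,x)\mapsto(x,gx)$. We find that $C_\bullet$ is locally exact off $\Lambda$. Near a point of $\Lambda$ it is homotopy equivalent to $(\Omega^\bullet,\iota)$, where $\iota$ is contraction with $x-gx$, and $\Phi$ corresponds to $\operatorname{res}$.

Boundaries vanish on $\Lambda$. Differentiating $\iota\omega=0$ in $g$ at a point of $\Lambda$ shows that cycles have horizontal restriction.

Let $I\subset C^\infty(K\times M)$ be the ideal generated by the functions $f(gx)-f(x)$, and put $\mathcal N=I\Omega+d_MI\wedge\Omega$. Then
$$\mathcal N\subset J\Omega+d_MJ\wedge\Omega\subset\ker(\operatorname{res}).$$
So Theorem C(1) follows from the next statement.

**Proposition 6.1.** *Suppose all isotropy Lie algebras are abelian. Near each point of $\Lambda$:*

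1. *if $\operatorname{res}\omega=0$, then $\omega\in\mathcal N$;*
2. *if $\operatorname{res}\omega$ is horizontal, then $\omega$ is a cycle modulo $\mathcal N$;*
3. *if $\omega$ is a cycle and $\operatorname{res}\omega=0$, then $\omega$ is a boundary.*

*Proof.* **Reduction to Taylor series.** By the slice theorem we may take the action and the chart to be real analytic. The boundaries and $\mathcal N$ are generated by finitely many analytic sections. By Oka's coherence theorem, the analytic cycles are locally finitely generated. By flatness of formal over convergent power series, they generate the formal cycles at each point.

By the division theorem, it therefore suffices to prove the three conclusions for the Taylor series $\hat\omega$ at each point. Off $\Lambda$ they are trivial. So fix $(g_0,p)\in\Lambda$.

**Coordinates.** We are free to change the chart at $p$, even to one depending smoothly on $(g,x)$. Indeed, by Hadamard's lemma, such a change alters the section $x-gx$ of $T_xM$ by a bundle automorphism that is the identity modulo $I$. This preserves $\operatorname{res}$ and $\mathcal N$.

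Let $H=K_p$, and let $V$ be the slice representation. Fix an invariant inner product on $\mathfrak k$, and put
$$\mathfrak m=\mathfrak h^\perp,\qquad \mathfrak t=\mathfrak h^{g_0},\qquad T=\mathfrak m\oplus V.$$
The chart $\phi(e^\mu v)=(\mu,v)\in T$ is $H$-equivariant. Consider the map
$$(y,\mu,\xi,v)\in\mathfrak t^\perp\times\mathfrak m\times\mathfrak t\times V\ \longmapsto\ (g,x)=(e^ye^\mu he^{-y},\,e^yv),\qquad h=g_0e^\xi .$$
A vector in the kernel of its differential at $0$ has $v=0$, $y\in\mathfrak h$ and $(1-\mathrm{Ad}_{g_0})y+\mu+\xi=0$. The three summands are orthogonal, so the vector is zero. The dimensions agree, so the map gives coordinates near $(g_0,p)$.

Use the chart $\phi\circ e^{-y}$ to identify $T_xM$ with $T$. Then:

- $gx-x=(\mu,hv-v)$, so $\Lambda=\{\mu=0,\ hv=v\}$.
- Modulo $I$, the differential of $g$ is $h$. So $\mathcal N$ is generated by $I$ and $(h^*-1)T^*$.
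- On $\Lambda$ we have $T_xM^g=T^h$. The vectors induced by $\mathfrak k^g$ include $\mathfrak m^h$ and the vectors $\tau v$ for $\tau\in\mathfrak t$.

Now complexify. Since $\mathfrak t$ is abelian and commutes with $g_0$, we can choose bases of $V_{\mathbb C}^*$ and $\mathfrak m_{\mathbb C}^*$ consisting of common eigenvectors. As functions of $v$ and $\mu$, denote them by $z_j$ and $\mu_i$. As covectors on $T$, denote them by $\zeta_j$ and $\eta_i$.

Call $z_j,\zeta_j,\eta_i$ *letters*. On each letter, $h$ acts by a scalar $c\,e^{\ell(\xi)}$. Call $\ell$ its *weight*. Call the letter *fixed* if $c=1$, and *moving* otherwise.

Divide each fixed $\zeta_j$ by the unit $(e^{\ell_j}-1)/\ell_j$. This does not change its restriction to $T^h$, which is nonzero only where $\ell_j(\xi)=0$. Up to an overall sign, we now have
$$\iota\eta_i=\mu_i,\qquad \iota\zeta_j=\text{unit}\cdot z_j\ \ (\text{moving}),\qquad \iota\zeta_j=\ell_j(\xi)\,z_j\ \ (\text{fixed}).$$
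The formal ideal $\hat{\mathcal N}$ is generated by the $\mu_i$, the moving letters, and the products of each fixed letter with its weight.

**Monomials.** Set $\mu$ and the moving letters equal to zero in $\hat\omega$. Expand the result as $\sum_wc_w(y,\xi)\,w$, where $w$ runs over monomials in the fixed letters. Let $\mathfrak t_w$ be the common kernel of the weights of the letters in $w$. These weights generate the ideal of $\mathfrak t_w$, so
$$c_w|_{\mathfrak t_w}=0\ \Longrightarrow\ c_w\,w\in\hat{\mathcal N}.\tag{6.1}$$

Let $T_w\subset T$ be the subspace fixed by $g_0$ and $\mathfrak t_w$. Its complexification is a coordinate subspace on which every letter of $w$ survives. For $\xi\in\mathfrak t_w$ we have $T_w\subset T^h$. So $c_w|_{\mathfrak t_w}$ is a Taylor coefficient of $\operatorname{res}\omega$, restricted to $\xi\in\mathfrak t_w$, to $v\in V\cap T_w$, and to tangent vectors in $T_w$. Together with (6.1), this proves (1).

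For (2) and (3), group the monomials containing no $\eta_i$ by multidegree $\nu$, giving $z_j$ and $\zeta_j$ the same degree. The part of multidegree $\nu$ is
$$z^\nu\,\mathbb C[[y,\xi]]\otimes\textstyle\bigwedge E_\nu,\qquad E_\nu=\operatorname{span}\{\zeta_j/z_j:\nu_j>0\}.$$
On it, $\iota$ is the Koszul differential of the linear map
$$\ell:E_\nu\to\mathfrak t^*_{\mathbb C},\qquad \zeta_j/z_j\mapsto\ell_j.$$
All its monomials have the same $\mathfrak t_w$, which we call $\mathfrak t_\nu$. Let $\omega_\nu$ be the corresponding component of $\hat\omega$.

**Proof of (2).** If $w$ contains some $\eta_i$, horizontality along $\mathfrak m\cap T_w$ gives $c_w|_{\mathfrak t_w}=0$. So that term lies in $\hat{\mathcal N}$.

For $\tau\in\mathfrak t$, contraction with $\tau v$ preserves multidegree. It acts on $\bigwedge E_\nu$ as contraction with the functional $\langle\ell(\cdot),\tau\rangle$. Horizontality therefore forces $\omega_\nu|_{\mathfrak t_\nu}$ to take values in $\bigwedge\ker\ell$. Extend it from $\mathfrak t_\nu$ to $\mathfrak t$ with values in $\bigwedge\ker\ell$. The extension is a cycle, and by (6.1) it differs from $\omega_\nu$ by an element of $\hat{\mathcal N}$.

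**Proof of (3).** The $\mu_i$ and the moving $z_j$ are coordinate functions. So setting them equal to zero, together with the $\eta_i$ and the moving $\zeta_j$, is a quasi-isomorphism onto the product of the multidegree complexes above.

A complement of $\ker\ell$ in $E_\nu$ maps isomorphically onto the space of linear equations of $\mathfrak t_\nu$. Hence restriction to $\mathfrak t_\nu$ identifies the homology in multidegree $\nu$ with formal series on $\mathfrak t^\perp\times\mathfrak t_\nu$ taking values in $\bigwedge\ker\ell$. If $\operatorname{res}\omega=0$, then every $\omega_\nu|_{\mathfrak t_\nu}$ vanishes. So the cycle $\hat\omega$ is a boundary. ∎

## 7. Proof of Theorem C(2) and C(3)

Let $\mathsf S$ be the space of traceless symmetric $3\times3$ matrices, with $SO(3)$ acting by conjugation. Put $V=\mathsf S^3$. For a linear action, the Koszul model of §6 holds globally.

If $g^2\ne1$ and $n$ is a unit vector on the axis of $g$, then $\mathsf S^g$ is the line spanned by $nn^T-\frac13$. The centralizer of such a $g$ is a circle, and it acts trivially on this line.

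### Failure of injectivity

Define
$$P(S)=\sum_{\sigma\in\mathfrak S_3}\operatorname{sgn}(\sigma)\,S_{\sigma1}S_{\sigma2}S_{\sigma3},\qquad F(g,S_1,S_2,S_3)=\operatorname{tr}\big(g\,P(S)\big).$$
The function $F$ is invariant, and the matrix $P(S)$ is antisymmetric. The map $P$ is not zero: for $S_1=E_{11}-E_{22}$, $S_2=E_{12}+E_{21}$ and $S_3=\operatorname{diag}(1,1,-2)$, we get $P(S)=2(E_{12}-E_{21})$.

The function $F$ vanishes on $\Lambda$. If $g^2=1$, then $g$ is symmetric, so $\operatorname{tr}(gP)=0$. If $g^2\ne1$, then the $S_j\in\mathsf S^g$ are proportional, so $P=0$. Thus $\Phi[F]=0$.

Suppose that $[F]=0$ in $HH_0$. Then
$$F=\sum_{j=1}^3\operatorname{tr}\big((gS_jg^{-1}-S_j)\,\psi_j(g,S)\big)$$
for smooth maps $\psi_j$ with values in $\mathsf S$. By averaging, we may take the $\psi_j$ equivariant. Differentiate at $g=1$ in the direction $\xi\in\mathfrak{so}(3)$, and take the Taylor term at $S=0$ that is linear in each $S_j$. This gives
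$$\operatorname{tr}(\xi P(S))=\operatorname{tr}\big([\xi,S_1]B_1(S_2,S_3)\big)+\operatorname{tr}\big([\xi,S_2]B_2(S_1,S_3)\big)+\operatorname{tr}\big([\xi,S_3]B_3(S_1,S_2)\big),$$
with equivariant bilinear maps $B_j:\mathsf S\times\mathsf S\to\mathsf S$.

By the Clebsch–Gordan rule, $\mathsf S$ occurs exactly once in $\mathsf S\otimes\mathsf S$. So each $B_j$ is a multiple of the traceless part of the anticommutator, and is symmetric. Antisymmetrizing in $S_1,S_2,S_3$ therefore kills the right side. The left side is alternating and nonzero, a contradiction. So $\Phi$ is not injective on $HH_0$.

No other $C^\infty(V)^{SO(3)}$-linear isomorphism exists in degree $0$ either. Indeed, Theorem C(1) applies on $V\setminus0$, so $[F]$ is killed by every invariant function vanishing near $0$. No nonzero smooth function on $\Lambda$ has this property, because every $V^g$ is nonzero.

### Failure of surjectivity

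Let $\theta(g)$ be the rotation angle of $g$. Consider the smooth invariant family
$$\omega_g=\sin^2\theta(g)\,\operatorname{tr}(dS_1\wedge dS_2).$$
It vanishes when $g^2=1$. For all other $g$, the centralizer acts trivially on $V^g$. So $\operatorname{res}\omega$ is basic.

Suppose that a Koszul cycle $\omega'$ has $\operatorname{res}\omega'=\operatorname{res}\omega$. Differentiating $\iota_{v-gv}\omega'=0$ in $v$ at $0$ shows that $\omega'_g(0)$ is killed by contraction with $(1-g)V=(V^g)^\perp$. So $\omega'_g(0)$ is the pullback of its restriction to $V^g$ under orthogonal projection.

Near $g=1$ use the coordinate $\xi=(\sin\theta)\,n\in\mathbb R^3$. For $S\in\mathsf S$ and $\xi\neq 0$ we obtain
$$\omega'_g(0)\big((S,0,0),(0,S,0)\big)=\frac32\,\frac{(\xi^TS\xi)^2}{|\xi|^2}.$$
For $S\neq0$ this function is homogeneous of degree two and is not a polynomial. It therefore has no smooth extension to $\xi=0$, a contradiction. This proves C(2).

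### General groups

If the identity component of $K$ is abelian, C(1) applies to every action.

Otherwise $K$ has a closed subgroup $H$ isomorphic to $SU(2)$ or $SO(3)$. Let $H$ act on the sphere $Y=V\cup\{\infty\}$ through $SO(3)$. Multiply $F$ by a radial cutoff equal to $1$ near $0$, and regard the result as an invariant function $F_1$ on $H\times Y$.

Let $M=K\times_HY$, a compact $K$-manifold. The map $[k,h,v]\mapsto(khk^{-1},[k,v])$ embeds $K\times_H(H\times Y)$ in $K\times M$ as a closed invariant submanifold containing $\Lambda$. So $F_1$ extends to a $K$-invariant function $\tilde F$ on $K\times M$ that vanishes on $\Lambda$.

If $\tilde F$ were a boundary, then by restriction $F_1$ would be a boundary for the action of $H$ on $V$. The Taylor series argument above excludes this. So $\Phi$ is not injective on $HH_0(C^\infty(M)\rtimes K)$. This proves C(3). ∎
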